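\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,bm}

\begin{document}
\begin{frontmatter}

\title{Exact adiabatic sound velocity of a transversely trapped $d$-dimensional ideal anyon gas at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The velocity of long adiabatic sound waves in a Haldane anyon gas, harmonically confined in one or two of its $d$ directions, is derived from the Euler equations for every temperature and every statistical parameter $g>0$. The known trap-averaged formula gives only the first moment of the spectrum of squared velocities. The true velocity is strictly larger at every $T>0$, by an amount controlled by the variance of the local entropy. Two-sided bounds are proved, and the low-temperature and high-temperature behaviors are obtained with error estimates. For the cigar-shaped trap, the complete density response is expressed by a series that converges at any degeneracy. For $g\geq1/2$, which includes fermions, exactly one sound mode lies above the continuum of internal waves. In two dimensions this mode exists at all temperatures if and only if $g\geq1/2$.
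\end{abstract}
\end{frontmatter}

\section{Introduction}\label{section1}

Haldane's fractional exclusion statistics \cite{Haldane1991} connects bosons ($g=0$) and fermions ($g=1$) through a single parameter. On the basis of Wu's distribution function \cite{Wu1994}, the equilibrium properties of ideal anyons have been worked out for homogeneous systems \cite{Nayak1994,Isakov1996,Joyce1996,Su1998,Potter2007} and for trapped ones \cite{Sevincli}. The ideal anyon gas serves as a model of the unitary Fermi gas \cite{Bhaduri}, and anyonic thermodynamics has recently been reported in a one-dimensional quantum gas \cite{Wei2026}.

For anyons trapped harmonically in all $d$ directions, Qin and Chen \cite{Qin2012} obtained the sound velocity
\begin{equation}\label{v1}
\frac{mv_1^2}{k_BT}=\Lambda_1\equiv\frac{\nu+1}{\nu}\frac{G_{\nu+1}}{G_\nu}
\end{equation}
with $\nu=d$, where $m$ is the particle mass and $G_\nu$ is the Calogero-Sutherland integral. This is a thermodynamic average over the cloud. For the cigar-shaped and disk-shaped traps, in which a wave can propagate, they gave the velocity at $T=0$. Their cigar result coincides with that of Capuzzi et al.\ \cite{Capuzzi2006}, and it matches the measurement of Ref.~\cite{Joseph2007} for $g=0.287$.

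At finite temperature, Bertaina, Pitaevskii and Stringari \cite{Bertaina2010} distinguished two regimes for a wave of frequency $\omega$ in a trap of transverse frequency $\omega_\perp$. If $\omega\ll\omega_\perp^2t_c$, where $t_c$ is the collision time, viscosity and heat conduction make the axial flow and the temperature uniform across the cloud. The sound velocity in a cigar is then of the form (\ref{v1}) with $\nu=5/2$ \cite{Bertaina2010,Hou2013}. If $\omega_\perp^2t_c\ll\omega\ll\omega_\perp$, each fluid element moves adiabatically and the Euler equations \cite{Griffin1997} apply.

The adiabatic regime has been solved for the classical gas in a cigar-shaped trap. Nikuni and Griffin \cite{Nikuni1998} found a sound mode with $mv^2=5k_BT/3$, and they gave a two-parameter variational estimate for bosons above the condensation temperature. The classical response function, including a continuum below $m\omega^2/q^2=8k_BT/5$, was calculated in Ref.~\cite{Bertaina2010}. Csord\'as and Graham \cite{Csordas2001} studied the acoustic and internal modes of fully trapped quantum gases. In atmospheric physics the corresponding sound mode is the Lamb wave. Its speed in a nearly isothermal atmosphere was estimated by Bretherton \cite{Bretherton1969}, and the associated Sturm-Liouville problem was analyzed by Cohn and Dee \cite{Cohn1989}. To our knowledge, neither an exact solution nor two-sided bounds have been given for a trapped quantum gas at arbitrary degeneracy.

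In this Letter, the long-wavelength adiabatic problem is treated for all $g>0$ and $T>0$. The sound velocity is given exactly by Eq.~(\ref{main}), and it exceeds the averaged value (\ref{v1}) by at least the amount in Eq.~(\ref{bounds}). For the cigar-shaped trap the problem is solved explicitly by Eq.~(\ref{response}). These results also cover the ordinary Fermi gas.

Section \ref{section2} gives the required properties of the equation of state. The sound velocity, its bounds and its limiting behaviors are derived in Section \ref{section3}. Sections \ref{section4} and \ref{section5} deal with the cigar-shaped and disk-shaped traps, and Section \ref{section6} contains the conclusions.

\section{Partition function and equation of state}\label{section2}

Let $z=e^x$ be the fugacity and $\epsilon$ the single-particle energy in units of $k_BT$. One state contributes $L=\ln(1+1/w)$ to the logarithm of the grand partition function, where $w^g(1+w)^{1-g}=e^{\epsilon-x}$ \cite{Wu1994}. Equivalently,
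\begin{equation}\label{X}
\begin{split}
x-\epsilon&=X(L)\equiv\ln(1-e^{-L})+gL=\ln L+Y(L),\\
Y(L)&=\ln\frac{\sinh(L/2)}{L/2}+\left(g-\frac12\right)L .
\end{split}
\end{equation}
We write $L(\cdot)$ for the inverse of the increasing function $X$. The occupation number is $L'=1/(w+g)$, and $L''=w(1+w)/(w+g)^3>0$. The Calogero-Sutherland integrals are
\begin{equation}\label{G}
G_j(x)=\int_0^\infty\frac{\epsilon^{j}L''(x-\epsilon)}{\Gamma(j+1)}\,d\epsilon
=\int_0^\infty\frac{\epsilon^{j-2}L(x-\epsilon)}{\Gamma(j-1)}\,d\epsilon ,
\end{equation}
where the first form holds for $j\geq0$ and the second for $j>1$. They obey $G_{j+1}'=G_j$.

For $d\geq2$ we put
\begin{equation}
a=\frac d2,\qquad\gamma=\frac{a+1}{a},\qquad\eta=1-\frac1\gamma=\frac1{a+1}.
\end{equation}
The density and pressure are $n=G_a$ and $P=G_{a+1}$ in units of $2/\lambda_T^d$ and $2k_BT/\lambda_T^d$, where $\lambda_T$ is the thermal wavelength. We also define
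\begin{equation}\label{defs}
H=\frac Pn,\qquad\sigma=(a+1)H-x,\qquad\theta=\frac{n'}{n}-\frac1{\gamma H},\qquad h=H^2\theta .
\end{equation}
Here $k_B\sigma$ is the entropy per particle. The Cauchy-Schwarz inequality, applied to the first form of Eq.~(\ref{G}), gives $\gamma G_{a+1}G_{a-1}>G_a^2$. Hence $\theta>0$. Differentiation yields
\begin{equation}\label{rel}
H'=\eta-H\theta,\qquad\sigma'=-\frac{H\theta}{\eta}<0,\qquad h=\eta H-P\frac{dH}{dP}.
\end{equation}
At fixed physical pressure $P\propto T^{-a-1}$, so that $\partial(TH)/\partial T=h/\eta$. Since the enthalpy per particle is $k_BTH/\eta$, the isobaric heat capacity per particle is $c_P=k_Bh/\eta^2$.

\subsection{Expansions}

For small $z$ there is the convergent series \cite{Joyce1996,Potter2007}
\begin{equation}\label{virial}
\begin{split}
P&=z+b_2z^2+b_3z^3+\cdots,\\
b_2&=\frac{1-2g}{2^{a+1}},\qquad b_3=\frac{(1-3g)(2-3g)}{2\cdot3^{a+1}} .
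\end{split}
\end{equation}
Thus $H\to1$ and $\theta,h\to\eta$ as $z\to0$, with corrections of order $z$.

For large $x$, we regard $gL''(-y)$ as the probability density of a variable $y$. Its tails are exponential. Denoting its average by $\mathbb E$, one has
\begin{equation}\label{prob}
G_j(x)=\frac{\mathbb E(x+y)_+^j}{g\Gamma(j+1)},
\end{equation}
where the subscript $+$ means the positive part. For $0<t<1$, an integration by parts gives a beta integral,
\begin{equation}
\mathbb E\,e^{ty}=gt\int_0^\infty e^{-tX(L)}dL=\frac{\Gamma(1+gt)\Gamma(1-t)}{\Gamma(1-t+gt)} .
\end{equation}
The mean of $y$ therefore vanishes, and the next cumulants are
\begin{equation}\label{cum}
c_2=\frac{\pi^2g}{3},\qquad c_3=6\zeta(3)g(1-g),\qquad c_4=\frac{2\pi^4}{15}g(2-3g+2g^2).
\end{equation}
Expanding Eq.~(\ref{prob}) in $y/x$ reproduces the known Sommerfeld expansion \cite{Isakov1996,Joyce1996}. In particular, as $x\to\infty$,
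\begin{equation}\label{large}
H=\eta x+O(x^{-1}),\qquad\sigma=\frac{ac_2}{x}+O(x^{-2}),\qquad\theta=O(x^{-3}).
\end{equation}
It follows that $h_*\equiv\sup_xh$ is finite for every $g>0$.

\subsection{Inequalities for $g\geq1/2$}

For $g\geq1/2$ the function $Y$ is increasing and convex. Then $L/L'=1+LY'(L)>1$, and integration against $\epsilon^{a-1}$ gives $H>1$.

To bound $h$, we adapt the transport argument used for Brunn-Minkowski type inequalities \cite{Henstock1953}. Let $p=P^\eta$, and take two states $x_1,x_2$ with values $p_1,p_2$. A bar denotes the arithmetic mean over the two states. Put $\delta=(a+1)\ln(\bar p/\sqrt{p_1p_2})$.

For $0<t<1$, define $\epsilon_i(t)$ by
\[
\int_0^{\epsilon_i}\epsilon^{a-1}L(x_i-\epsilon)\,d\epsilon=t\,\Gamma(a)p_i^{a+1}.
\]
With $L_i=L(x_i-\epsilon_i)$, this means $L_i\epsilon_i^{a-1}\,d\epsilon_i/dt=\Gamma(a)p_i^{a+1}$. Let $\ell=\min\{\bar L,e^\delta\sqrt{L_1L_2}\}$. The properties of $Y$ imply
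\begin{equation}
X(\ell)\leq\delta+\overline{\ln L}+Y(\bar L)\leq\delta+\overline{X(L)}=\bar x+\delta-\bar\epsilon ,
\end{equation}
so that $L(\bar x+\delta-\bar\epsilon)\geq\ell$. Furthermore,
\begin{equation}
\ell\,\bar\epsilon^{\,a-1}\frac{d\bar\epsilon}{dt}\geq\Gamma(a)\bar p^{\,a+1}.
\end{equation}
If $\ell=\bar L$, this is H\"older's inequality with weights $\eta$, $(a-1)\eta$ and $\eta$. Otherwise it follows on replacing $\bar\epsilon$ and $d\bar\epsilon/dt$ by the smaller geometric means.

Integration over $t$ gives $P(\bar x+\delta)\geq\bar p^{\,a+1}$, or $x(\bar p)\leq\bar x+\delta$. Hence $x-(a+1)\ln p$ is a convex function of $p$. Its first derivative is $(a+1)(H-1)/p$. By Eq.~(\ref{rel}), its second derivative is $(a+1)(1-h/\eta)/p^2$. We conclude that
\begin{equation}\label{cp}
H>1,\qquad h\leq h_*=\eta\qquad(g\geq1/2).
\end{equation}
The second inequality says that $c_P$ never exceeds its classical value.

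\section{Adiabatic sound velocity and compressibility}\label{section3}

Let the potential $V=m\omega_\perp^2r^2/2$ act in $k=1$ or $2$ directions, and let the remaining $d-k\geq1$ directions be free. We put
\begin{equation}
s=\frac k2,\qquad\nu=a+s,\qquad u=\frac{V}{k_BT}.
\end{equation}
In the local density approximation $x=x_0-u$. From now on $z=e^{x_0}$, and $n_0$, $P_0$, $H_0$ are the values at $r=0$. The average over the cloud is
\begin{equation}
\langle F\rangle=\frac{1}{\Gamma(s)G_\nu(x_0)}\int_0^\infty u^{s-1}nF\,du ,
\end{equation}
where we have used $\int_0^\infty u^{s-1}G_j(x_0-u)du=\Gamma(s)G_{j+s}(x_0)$.

Let $N$ be the particle number per unit free volume. Let $k_BT_F=mv_F^2/2$ be the Fermi energy of ideal fermions with the same $N$ in the same trap. Then $x_0$ is fixed by
\begin{equation}\label{N}
\left(\frac T{T_F}\right)^\nu G_\nu(x_0)=\frac1{\Gamma(\nu+1)} .
\end{equation}

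We assume that collisions maintain local equilibrium without changing the equation of state. In physical units, the linearized Euler equations for the displacement $\bm\xi$ are \cite{Griffin1997}
\begin{equation}\label{euler}
\begin{split}
mn\,\partial_t^2\bm\xi&=-\nabla\delta P-\delta n\nabla V,\\
\delta n&=-\nabla\cdot(n\bm\xi),\qquad\delta P=-\gamma P\,\nabla\cdot\bm\xi+n\,\bm\xi\cdot\nabla V .
\end{split}
\end{equation}
We consider waves that have the transverse symmetry of the trap. Their longitudinal displacement is $q^{-1}e(r)\sin qr_\parallel$, and their radial displacement is $\bm\xi_\perp\cos qr_\parallel$. Multiplying Eq.~(\ref{euler}) by $\bm\xi$ and integrating by parts, one finds that $\lambda=m\omega^2/(q^2k_BT)$ is the spectral parameter of the energy form
\begin{equation}\label{W}
W=\left\langle\gamma H\left(e+\nabla\cdot\bm\xi_\perp-\frac{\delta u}{\gamma H}\right)^2+\theta\,\delta u^2\right\rangle,\qquad\delta u=\bm\xi_\perp\cdot\nabla u ,
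\end{equation}
relative to the squared norm $\langle e^2+q^2\xi_\perp^2\rangle$. Let $A_q$ be the self-adjoint operator obtained by closing this form on smooth fields of compact support.

The limit $q\to0$ is taken at fixed $T>0$. Define the operator $K$ by
\begin{equation}
\langle eKe\rangle=\inf_{\bm\xi_\perp}W .
\end{equation}
The choice $\bm\xi_\perp=0$ shows that $0\leq K\leq\gamma\sup H$, with the supremum taken over the cloud. For a longitudinal displacement $e_0$ and any $t>0$, the expectation value of $(A_q+t)^{-1}$ is
\begin{equation}
\sup_{e,\bm\xi_\perp}\left[2\langle e_0e\rangle-t\langle e^2+q^2\xi_\perp^2\rangle-W\right].
\end{equation}
This increases as $q$ decreases. Interchanging the suprema, its limit is $\langle e_0(K+t)^{-1}e_0\rangle$. By the continuity theorem for Stieltjes transforms, the spectral measures of $A_q$ converge weakly to those of $K$.

The spectrum of $K$ thus gives the squared velocities of long waves. We define the sound velocity as the largest one, $mv^2=k_BT\Lambda$ with $\Lambda=\|K\|$.

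The radial motion can be eliminated exactly. By Eq.~(\ref{W}), $\langle eKe\rangle$ is the squared distance of the pair $(\sqrt{\gamma H}\,e,0)$ from the subspace of pairs
\[
\left(\sqrt{\gamma H}\left[\nabla\cdot\bm\xi_\perp-\frac{\delta u}{\gamma H}\right],\ \sqrt\theta\,\delta u\right).
\]
Let a subscript $u$ denote a derivative. Since $-n_u/n=\theta+1/(\gamma H)$, an integration by parts shows that $(\phi/\sqrt{\gamma H},\psi/\sqrt\theta)$ is orthogonal to this subspace if and only if $\psi=\phi_u-\theta\phi$. No condition arises at $r=0$, because $\xi_\perp=O(r)$ there. Consequently,
\begin{equation}\label{dual}
\langle eKe\rangle=\sup_\phi\left(2\langle e\phi\rangle-Q[\phi]\right),
\end{equation}
\begin{equation}\label{Q}
Q[\phi]=\left\langle\frac{\phi^2}{\gamma H}+\frac{(\phi_u-\theta\phi)^2}{\theta}\right\rangle
=\left\langle\frac{\phi_u^2}{\theta}-\frac{(n\phi^2)_u}{n}\right\rangle .
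\end{equation}
For bosons and fermions in $d=3$, the same expression occurs as the norm of the zero-frequency modes in Ref.~\cite{Csordas2001}.

On $u\geq0$ the functions $H$ and $\theta$ lie between positive constants. Hence $Q$ is a closed, positive definite form on the functions with $\langle\phi^2+\phi_u^2\rangle<\infty$, and Eq.~(\ref{dual}) identifies its operator with $K^{-1}$. We obtain the normalized sound velocity
\begin{equation}\label{main}
\frac v{v_F}=\sqrt{\frac\Lambda2\frac T{T_F}},\qquad\Lambda=\sup_\phi\frac{\langle\phi^2\rangle}{Q[\phi]} .
\end{equation}

\subsection{Sum rules and compressibility}

Consider $f=[(a+1)H+u]/\nu=(x_0+\sigma)/\nu$. Equation (\ref{rel}) gives $f_u-\theta f=-\theta u/\nu$. The bilinear form of $Q$ then satisfies, for every $\phi$,
\begin{equation}
Q(f,\phi)=\frac1\nu\left\langle a\phi-\frac{u(n\phi)_u}{n}\right\rangle=\frac{a+s}{\nu}\langle\phi\rangle=\langle\phi\rangle .
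\end{equation}
Therefore
\begin{equation}\label{K1}
K1=\frac{x_0+\sigma}{\nu}.
\end{equation}

A probe that is uniform across the cloud excites the profile $e=1$. Let $d\rho(\lambda)$ be its spectral measure, which has total weight one. Using Eq.~(\ref{K1}), the value $Q[1]=\langle n'/n\rangle$, and $\langle H\rangle=\langle u\rangle/s=G_{\nu+1}/G_\nu$, one gets
\begin{equation}\label{sum}
\begin{split}
&\int\frac{d\rho}{\lambda}=\frac{G_{\nu-1}}{G_\nu},\qquad\int\lambda\,d\rho=\Lambda_1,\\
&\int(\lambda-\Lambda_1)^2d\rho=\Delta\equiv\frac{\langle\sigma^2\rangle-\langle\sigma\rangle^2}{\nu^2}.
\end{split}
\end{equation}
The first relation is the isothermal compressibility sum rule. The second shows that Eq.~(\ref{v1}) is the mean of the spectrum. It also fixes the energy of a uniform strain, and hence the adiabatic compressibility $\kappa_S=1/(Nk_BT\Lambda_1)$. The third relation gives the width of the spectrum, which is nonzero because $\sigma'<0$.

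Since $\lambda(\Lambda-\lambda)\geq0$ on the spectrum, Eq.~(\ref{sum}) implies
\begin{equation}\label{bounds}
\Lambda_1+\frac{\Delta}{\Lambda_1}\leq\Lambda\leq\gamma\sup H .
\end{equation}
Thus $v>v_1$ for all $T>0$ and $g>0$. In other words, the relation $Nmv^2\kappa_S=1$ of a uniform fluid is replaced by $Nmv^2\kappa_S\geq1+\Delta/\Lambda_1^2$.

A second lower bound follows from the substitution $\phi=\psi P^{1/\gamma}/n$. It gives
\begin{equation}\label{quot}
\frac{\langle\phi^2\rangle}{Q[\phi]}=\frac{\int_0^\infty JH\psi^2\,du}{\int_0^\infty J\left(\psi^2/\gamma+H\psi_u^2/\theta\right)du},\qquad J=u^{s-1}P^{1-2\eta}.
\end{equation}
For $d\geq3$ the weight $J$ is integrable, and $\psi=1$ yields
\begin{equation}\label{lamb}
\Lambda\geq\gamma\,\frac{\int_0^\infty JH\,du}{\int_0^\infty J\,du}.
\end{equation}
This weighted mean is the analogue of the approximation in Ref.~\cite{Bretherton1969}.

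\subsection{Existence and uniqueness of the sound mode}

If $\phi(0)=0$, then $\phi^2=O(u^{2-s})$ by the Cauchy-Schwarz inequality. Integrations by parts give
\begin{equation}\label{parts}
Q[\phi]=\left\langle\frac{\phi_u^2}\theta-\frac{1-s}{u}\phi^2\right\rangle,\qquad
\langle H\phi\phi_u\rangle=\frac12\left\langle\phi^2+\frac{1-s}{u}H\phi^2\right\rangle .
\end{equation}

At large $u$, one has $\theta\to\eta$, and the logarithmic derivative of $u^{s-1}n$ tends to $-1$. The infimum of $Q/\langle\phi^2\rangle$ over functions supported in $u>R$ therefore tends to $1/(4\eta)$ as $R\to\infty$. This limit is the bottom of the essential spectrum of $K^{-1}$ \cite{Persson1960}. The continuum of $K$ thus ends at $\lambda=4\eta$, as noted for $d=3$ in Ref.~\cite{Bertaina2010}. Any spectrum above $4\eta$ consists of isolated eigenvalues.

To count them, we use $\phi_u^2/\theta\geq H^2\phi_u^2/h_*\geq(H\phi\phi_u-\phi^2/4)/h_*$. With Eq.~(\ref{parts}), this gives the Hardy type inequality
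\begin{equation}\label{hardy}
Q[\phi]\geq\left\langle\left[\frac1{4h_*}+\frac{1-s}{u}\left(\frac{H}{2h_*}-1\right)\right]\phi^2\right\rangle\qquad\text{if }\phi(0)=0 .
\end{equation}
For $g\geq1/2$, Eq.~(\ref{cp}) shows that the bracket is at least $1/\Lambda_*$ with $\Lambda_*=4\eta$. For arbitrary $g>0$, choose $x_*$ so that $H\geq2h_*$ for $x\geq x_*$. The second term in the bracket can then be negative only for $u>x_0-x_*$. Once $x_0\geq x_*+4h_*$, the bracket is at least $1/\Lambda_*$ with $\Lambda_*=8h_*$.

The condition $\phi(0)=0$ is a single linear constraint. By the min-max principle, in both cases the spectrum of $K$ above $\Lambda_*$ contains at most one simple eigenvalue. If $\Lambda_1>\Lambda_*$, then $(\lambda-\Lambda)(\lambda-\Lambda_*)\geq0$ on the spectrum. Integrating with $d\rho$, as in Temple's inequality \cite{Temple1928}, we find
\begin{equation}\label{temple}
\frac{\Delta}{\Lambda_1}\leq\Lambda-\Lambda_1\leq\frac{\Delta}{\Lambda_1-\Lambda_*}.
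\end{equation}

Now let $g\geq1/2$. For $d\geq3$, Eqs.~(\ref{cp}) and (\ref{lamb}) give $\Lambda>\gamma>4\eta$. For $d=2$ one has $\gamma=4\eta=2$, and we take $\psi=(1-u/R)_+$ in Eq.~(\ref{quot}). As $R\to\infty$, the gradient term is $O(R^{-3/2})$, while $\int J(H-1)\psi^2du$ has a positive limit. Again $\Lambda>\gamma$. Therefore, \emph{for $g\geq1/2$ and every $T>0$, exactly one mode lies above the continuum, and it is faster than classical sound.}

In two dimensions the restriction on $g$ is sharp. There $n=L$, and
\begin{equation}
H=\frac1n\int_0^n\left[\frac t2\coth\frac t2+\left(g-\frac12\right)t\right]dt<1-\frac{1-2g}{4}n+\frac{n^2}{36}.
\end{equation}
If $g<1/2$ and $n_0\leq9(1-2g)$, then $H<1$ throughout the cloud. The first form of Eq.~(\ref{Q}) gives $Q[\phi]>\langle\phi^2\rangle/2$ for all $\phi\neq0$. Hence $\Lambda=2$, and this value is not an eigenvalue. \emph{For $d=2$ and $g<1/2$, no sound mode separates from the continuum at high temperature.}

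\subsection{Low-temperature behaviors}

Fix any $g>0$. The zero-temperature chemical potential is $\mu_0=g^{1/\nu}k_BT_F$. We put
\begin{equation}
\tau=\frac{k_BT}{\mu_0},\qquad v_0^2=\frac{\mu_0}{\nu m},\qquad Z=\tau(x_0+y)-1 .
\end{equation}
By Eq.~(\ref{prob}), the condition (\ref{N}) reads $\mathbb E(1+Z)_+^\nu=1$. This gives $\mathbb EZ=-(\nu-1)c_2\tau^2/2+O(\tau^3)$. Similarly, $v_1^2/v_0^2=\mathbb E(1+Z)_+^{\nu+1}$. Using the normalization to eliminate the term linear in $Z$, one has
\[
\frac{v_1^2}{v_0^2}=1+(\nu+1)\,\mathbb E\left[\frac{Z^2}2+\frac{\nu-1}3Z^3+\frac{(\nu-1)(\nu-2)}8Z^4\right]+O(\tau^5).
\]
In terms of the cumulants (\ref{cum}),
\begin{equation}\label{v1L}
\begin{split}
\frac{v_1^2}{v_0^2}={}&1+\frac{\nu+1}2c_2\tau^2+\frac{\nu^2-1}3c_3\tau^3\\
&+\frac{\nu^2-1}8\left[(\nu-2)c_4-3c_2^2\right]\tau^4+O(\tau^5).
\end{split}
\end{equation}
(For $\nu=d$, this shows that the coefficient $d\pi^2/6$ in the velocity expansion of Ref.~\cite{Qin2012} should read $(d+1)\pi^2/12$.)

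Since $\Lambda_1=[1+O(\tau^2)]/(\nu\tau)$ and $\Lambda_*$ is fixed, the two sides of Eq.~(\ref{temple}) agree to leading order. Thus
\begin{equation}\label{ratio}
\frac{v^2}{v_1^2}=1+\tau^2\left(\langle\sigma^2\rangle-\langle\sigma\rangle^2\right)\left[1+O(\tau)\right].
\end{equation}

In the entropy averages, the region $x<1$ contributes $O(x_0^{-a-1})$. For $x>1$ we insert Eq.~(\ref{large}) and $n\propto x^a[1+O(x^{-2})]$. The leading terms are beta integrals with weight $x^a(x_0-x)^{s-1}$. For $d\geq3$ they give
\begin{equation}
\langle\sigma\rangle=\frac{\nu c_2}{x_0}+O(x_0^{-2}),\qquad
\langle\sigma^2\rangle=\frac{a\nu(\nu-1)c_2^2}{(a-1)x_0^2}+O(x_0^{-5/2}).
\end{equation}
Substituting into Eq.~(\ref{ratio}), one obtains
\begin{equation}\label{vL}
\frac{v^2}{v_0^2}=\frac{v_1^2}{v_0^2}+\frac{k\nu}{d-2}\frac{\pi^4g^2}{9}\tau^4+O(\tau^{9/2})\qquad(d\geq3).
\end{equation}
For $d=2$ the integral for $\langle\sigma^2\rangle$ is logarithmic, with $\langle\sigma^2\rangle=\frac34c_2^2x_0^{-2}\ln x_0+O(x_0^{-2})$, while $\langle\sigma\rangle=O(x_0^{-1})$. Then
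\begin{equation}
\frac{v^2}{v_0^2}=\frac{v_1^2}{v_0^2}+\frac{\pi^4g^2}{12}\tau^4\ln\frac1\tau+O(\tau^4)\qquad(d=2).
\end{equation}
The averaged formula is therefore correct through order $T^3$ and fails at the next order.

\subsection{High-temperature behaviors}

Let $d\geq3$. After a common power of $z$ is removed, the coefficients in Eq.~(\ref{quot}) are their classical values multiplied by analytic functions of $ze^{-u}$. At $z=0$ the maximum of the quotient is $\gamma$, and it is attained only by constant $\psi$. This eigenvalue is isolated because $\gamma>4\eta$.

Analytic perturbation theory for forms \cite{Kato} therefore applies, and the first-order shift is the change of the quotient at $\psi=1$. Averaging $H=1-b_2ze^{-u}+O(z^2)$ with the weight $u^{s-1}e^{-(1-2\eta)u}$, one gets
\begin{equation}\label{vH}
\frac{mv^2}{k_BT}=\frac{d+2}{d}\left[1+\frac{2g-1}{2^{d/2+1}}\left(\frac{d-2}{2d}\right)^{k/2}z+O(z^2)\right].
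\end{equation}
In the same limit $\Lambda_1\to(d+k+2)/(d+k)$, so the two velocities differ already at leading order.

\section{Sound velocity for an anyon gas in a cigar-shaped trap}\label{section4}

For $k=2$ and $d\geq3$, the pressure is a convenient coordinate. Since $dP=-n\,du$, one has $\langle F\rangle=P_0^{-1}\int_0^{P_0}F\,dP$. Let $M(P)=\int_0^Pe\,dP'$. Hardy's inequality ensures that $M/P$ is square integrable, and
\begin{equation}
\begin{split}
P_0Q[\phi]&=n_0\phi(P_0)^2+\int_0^{P_0}\frac{P^2\phi_P^2}{h}dP,\\
P_0\langle e\phi\rangle&=M(P_0)\phi(P_0)-\int_0^{P_0}M\phi_P\,dP .
\end{split}
\end{equation}
The maximizer $\phi=Ke$ of Eq.~(\ref{dual}) is therefore given by
\begin{equation}\label{Ke}
\phi(P_0)=\frac{M(P_0)}{n_0},\qquad\phi_P=-\frac{hM}{P^2}.
\end{equation}
It follows that
\begin{equation}\label{Kform}
\begin{split}
P_0\langle eKe\rangle&=\frac{M(P_0)^2}{n_0}+\int_0^{P_0}\frac{hM^2}{P^2}dP\\
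&=\int_0^{P_0}H\left(\frac{2eM}{P}-\frac{M^2}{\gamma P^2}\right)dP ,
\end{split}
\end{equation}
where the second line uses Eq.~(\ref{rel}) and an integration by parts.

\subsection{Exact response function}

A weak potential $\delta V\cos(qr_\parallel)e^{-i\omega t}$ drives the motion according to $(K-\lambda)e=\delta V/(k_BT)$, and it produces $\delta N=-N\langle e\rangle$. It is thus enough to solve $(\lambda-K)e=1$. By Eq.~(\ref{Ke}), this is equivalent to
\begin{equation}\label{ode}
\lambda M_{PP}+\frac{hM}{P^2}=0,\qquad\lambda M_P(P_0)-\frac{M(P_0)}{n_0}=1 .
\end{equation}

For complex $\lambda$ outside $[0,4\eta]$, define
\begin{equation}
\alpha=\frac12\left(1+\sqrt{1-\frac{4\eta}\lambda}\right),\qquad\operatorname{Re}\alpha>\frac12 ,
\end{equation}
so that $\lambda\alpha(1-\alpha)=\eta$. With $M\propto P^\alpha F$, the differential equation becomes $\lambda(P^{2\alpha}F_P)_P=(\eta-h)P^{2\alpha-2}F$. It is solved by the Volterra series $F=\sum_{j\geq0}F_j$, where $F_0=1$ and
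\begin{equation}\label{series}
F_{j+1}(P)=\frac1\lambda\int_0^1\frac{1-t^{2\alpha-1}}{2\alpha-1}\left[\eta-h(tP)\right]F_j(tP)\frac{dt}t .
\end{equation}
By Section \ref{section2}, there is a constant $C$, depending only on $g$ and $d$, such that $|\eta-h|\leq CP$ for all $P$. The fraction containing $\alpha$ is at most $\ln(1/t)$ in modulus. Induction gives
\begin{equation}
|F_j(P)|\leq\frac{(CP/|\lambda|)^j}{(j!)^2},
\end{equation}
so the series converges at every degeneracy. The second solution behaves as $P^{1-\alpha}$ at small $P$. It is excluded because its derivative is not square integrable.

The boundary condition in Eq.~(\ref{ode}) fixes the amplitude of $M$, and $\langle e\rangle=M(P_0)/P_0$. The long-wavelength density response is finally
\begin{equation}\label{response}
\frac{\delta N}{\delta V}=\frac{N}{k_BT}\frac1{D(\lambda)},\qquad
D(\lambda)=\lambda\left[\alpha+\frac{P_0F_P(P_0)}{F(P_0)}\right]-H_0 .
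\end{equation}
The eigenvalues of $K$ above $4\eta$ are exactly the zeros of $D$ there. Whenever such a zero exists, $mv^2/(k_BT)$ is the largest one.

In the classical limit $F=1$ and $D=\lambda\alpha-1$. For $d=3$, the function $1/D$ then has a pole at $\lambda=5/3$ with residue $5/9$, and a cut below $8/5$. This agrees with Refs.~\cite{Nikuni1998,Bertaina2010}.

\subsection{Dependence on $g$ and $T$}

In the cigar-shaped trap, the sound mode exists at all temperatures also for some $g<1/2$. Insert the trial function $M=P^\alpha$ into the first line of Eq.~(\ref{Kform}), and let $\alpha\downarrow1/2$. Using Eq.~(\ref{rel}) and $H\,dP/P=dx$, one finds that $P_0\langle e(K-4\eta)e\rangle$ tends to
\begin{equation}
H_0-2\eta+\int_0^{P_0}(h-\eta)\frac{dP}P=\eta\left(a-1-\ln\frac{P_0}z\right).
\end{equation}
Equations (\ref{X}) and (\ref{G}) give $P_0/z\leq\sup_Le^{-Y(L)}$. The convex function $\ln(\sinh t/t)$ lies above its tangent at $t=2$, and hence above $0.537t-0.48$ for $t\geq0$. For $g\geq1/4$ this implies $Y\geq-0.48$. Since $a-1\geq1/2$, the limit is positive. \emph{An isolated sound mode therefore exists at every temperature for $g\geq1/4$}, which includes $g=0.287$.

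For $g\geq1/2$ and $\lambda=\Lambda$, Eq.~(\ref{cp}) shows that all $F_j$ are nonnegative. The differential equation for $F$ then gives $F_P\geq0$, and $D(\Lambda)=0$ requires $\Lambda\alpha\leq H_0$. The expression $\Lambda=(\Lambda\alpha)^2/(\Lambda\alpha-\eta)$ increases with $\Lambda\alpha$ for $\Lambda\alpha>2\eta$. Hence
\begin{equation}
\gamma<\frac{mv^2}{k_BT}\leq\frac{H_0^2}{H_0-\eta}\qquad(g\geq1/2).
\end{equation}

The sound mode also satisfies $Pe/M\geq\alpha>1/2$, so the factor multiplying $H$ in Eq.~(\ref{Kform}) is positive. Keep $N$ fixed, which for $k=2$ fixes the physical pressure on the axis. Using this mode, as a function of $P/P_0$, as a trial function shows that $v$ increases whenever $TH$ increases at every physical pressure. This happens when $T$ is raised, because $\partial(TH)/\partial T=h/\eta>0$.

It also happens when $g$ is raised. At fixed $P$, Eq.~(\ref{X}) gives $\partial_gL=(\partial_gx-L)L'$. Since $L$ decreases with $\epsilon$ and $\int\epsilon^{a-1}\partial_gL\,d\epsilon=0$, the function $\partial_gL$ changes sign once, from negative to positive, at some $\epsilon_*$. Thus
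\begin{equation}
\Gamma(a-1)\,\partial_gn=\int_0^\infty\epsilon^{a-2}\left(1-\frac\epsilon{\epsilon_*}\right)\partial_gL\,d\epsilon<0 ,
\end{equation}
and $H=P/n$ increases. \emph{For $g\geq1/2$ and fixed $N$, the sound velocity is a strictly increasing function of both $T$ and $g$.}

\subsection{Three-dimensional gas}

For $d=3$ one has $\nu=5/2$ and $v_0^2=2\mu_0/(5m)$, which is the zero-temperature result of Refs.~\cite{Qin2012,Capuzzi2006}. Equations (\ref{v1L}) and (\ref{vL}) give
\begin{equation}
\begin{split}
\frac{v^2}{v_0^2}={}&1+\frac{7\pi^2}{12}g\tau^2+\frac{21}2\zeta(3)g(1-g)\tau^3\\
&+\frac{\pi^4}{720}g\left(63+148g+63g^2\right)\tau^4+O(\tau^{9/2}).
\end{split}
\end{equation}

At high temperature the small parameter is $P_0=(T_F/T)^{5/2}/\Gamma(7/2)$. Equation (\ref{virial}) gives $H=1-b_2P+BP^2+\cdots$ with $B=3b_2^2-2b_3$. Hence $\eta-h=-\frac35b_2P+\frac85BP^2+\cdots$. Solving for $F$ to second order, the condition $D(\Lambda)=0$ becomes
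\[
\Lambda\alpha=1-\frac{b_2}2P_0+\left(\frac{3B}{11}+\frac{31b_2^2}{132}\right)P_0^2+O(P_0^3).
\]
With $\Lambda=(\Lambda\alpha)^2/(\Lambda\alpha-2/5)$, one obtains
\begin{equation}\label{cigarH}
\frac{mv^2}{k_BT}=\frac53\left[1-\frac{b_2}6P_0+\frac{61b_2^2-24b_3}{132}P_0^2+O(P_0^3)\right].
\end{equation}
For bosons, the linear term agrees with the expansion of the variational estimate in Ref.~\cite{Nikuni1998}.

Equation (\ref{cigarH}) uses only scale invariance and the virial series. It therefore applies also to the normal unitary Fermi gas, for which $b_2=3\sqrt2/8\approx0.53$ \cite{Hou2013}. Anyons with $g=0.287$ have $b_2\approx0.075$. The anyon model thus gives the correct sign of the first quantum correction, but only about one seventh of its size.

\section{Sound velocity for a three-dimensional anyon gas in a disk-shaped trap}\label{section5}

For $d=3$ and $k=1$ one has $\nu=2$ and $v_0^2=\mu_0/(2m)$, in agreement with Ref.~\cite{Qin2012}. At finite temperature the velocity is given by Eq.~(\ref{main}), and it is enclosed by Eqs.~(\ref{bounds}), (\ref{lamb}) and (\ref{temple}). With $\tau=g^{-1/2}T/T_F$, Eqs.~(\ref{v1L}) and (\ref{vL}) yield
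\begin{equation}
\begin{split}
\frac{v^2}{v_0^2}={}&1+\frac{\pi^2}2\left(\frac T{T_F}\right)^2+\frac{6\zeta(3)(1-g)}{\sqrt g}\left(\frac T{T_F}\right)^3\\
&+\frac{7\pi^4}{72}\left(\frac T{T_F}\right)^4+O\left((T/T_F)^{9/2}\right).
\end{split}
\end{equation}
The quartic coefficient is independent of the statistics. The averaged formula would give $-\pi^4/8$ instead, which has the opposite sign.

At high temperature $z\simeq(T_F/T)^2/2$, and Eq.~(\ref{vH}) becomes
\begin{equation}
\frac{mv^2}{k_BT}=\frac53\left[1+\frac{2g-1}{16\sqrt3}\left(\frac{T_F}T\right)^2+O\left((T_F/T)^4\right)\right].
\end{equation}

\section{Summary and conclusions}\label{section6}

The velocity of long adiabatic waves in a transversely trapped ideal anyon gas has been determined for all temperatures and all $g>0$. The trap-averaged formula gives the mean of the spectrum of squared velocities, and the entropy variance gives its width. The true velocity is strictly larger than the averaged one at every $T>0$. For $d\geq3$ the difference first appears at order $T^4$, with the coefficient in Eq.~(\ref{vL}).

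For $g\geq1/2$ the isobaric heat capacity stays below its classical value, and exactly one sound mode lies above the continuum. In two dimensions, $g=1/2$ is the exact threshold for the existence of this mode at all temperatures. In the cigar-shaped trap, Eq.~(\ref{response}) extends the classical response function to arbitrary degeneracy. There the sound mode exists at all temperatures for $g\geq1/4$, and its velocity increases with $T$ and $g$ for $g\geq1/2$. For $g<1/2$, the total number of isolated modes and the monotonicity of $v$ are left open.

These results concern a normal fluid without dissipation, with the limit $q\to0$ taken before $T\to0$. They neglect the failure of hydrodynamics in the far tail of the cloud, and they do not describe a superfluid core. The required window $\omega_\perp^2t_c\ll\omega\ll\omega_\perp$ is demanding experimentally \cite{Bertaina2010}, and Eq.~(\ref{v1}) remains the appropriate velocity at lower frequencies. Equation (\ref{bounds}) gives a lower bound on the increase of the sound velocity between the two regimes.

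\end{document}
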